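\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}

\title{Kaluza--Klein Extensions of Darboux--Koenigs Systems\\ and Their First Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fordy and Huang reduced 3-dimensional super-integrable geodesic flows to Darboux--Koenigs systems with one-parameter potentials, and asked whether the full potentials could be obtained from higher dimensions. We answer this question. We find the exact number of independent polynomial integrals, of all degrees, for the Kaluza--Klein extensions of a class of super-integrable systems in any dimension. Of the twelve three-parameter Darboux--Koenigs potentials, exactly four are recovered from a maximally super-integrable metric. For these we give conformally flat Lorentzian metrics, of dimension 5 or 6, with a complete set of linear and quadratic integrals. For each of the other eight we find the largest part which can be recovered, whatever the dimension and signature. A Riemannian extension never gives more than two parameters.
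\end{abstract}

\section{Introduction}

A Hamiltonian in $N$ degrees of freedom is \emph{maximally super-integrable} if it has $2N-1$ first integrals which are independent on a dense set. In this paper integrals are local in the coordinates and polynomial in the momenta, so for a kinetic energy they are Killing tensors. The surfaces of non-constant curvature with one linear and two further quadratic integrals carry the Darboux--Koenigs metrics $D_1,\dots,D_4$. Their super-integrable potentials, listed in \cite{KKMW,KKW}, form twelve families with three parameters each (not counting an additive constant), together with some one-parameter specialisations.

Fordy and Huang \cite{FH1} constructed conformally flat, maximally super-integrable kinetic energies in 3 degrees of freedom. The Kaluza--Klein reduction of \cite{F} turns these into Darboux--Koenigs systems with a \emph{one}-parameter potential. They expected that 4 dimensions would give two parameters, and raised the possibility that a high enough dimension would give the \emph{whole} potential. More 3-dimensional examples appear in \cite{FH2}. Full potentials appear in \cite{FH3}, but only after a potential has been added to the 3-dimensional system. To our knowledge the question for geodesic flows has remained open.

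It is easy to find \emph{some} metric with the required reduction. One replaces the coupling constants by quadratic forms in $r$ new momenta, as in the Eisenhart lift and its generalisations \cite{CG,FG}. However, this metric inherits only $2N-1-r$ integrals. The missing ones must involve the new coordinates, and there is no prior bound on their degree. We determine exactly how many of them exist.

In Section~\ref{sec:base} we write the base systems in a uniform way and integrate their equations of motion. Section~\ref{sec:count} contains the count of integrals (Theorem~\ref{thm:count}). In Section~\ref{sec:flat} we construct conformally flat, maximally super-integrable extensions for bases of any dimension, including Lorentzian ones with explicit quadratic integrals. The answer to the question of \cite{FH1} is given in Section~\ref{sec:DK} (Theorem~\ref{thm:DK} and Table~\ref{tab}).

\section{The base Hamiltonians and their orbits}\label{sec:base}

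Let $A$ be a commutative, associative complex algebra with unit, of dimension $m+2$, where $m\ge2$. Let $\theta$ be a linear form on $A$ for which the bilinear form $\theta(ab)$ is non-degenerate. The algebra is a direct sum of local algebras $A_k$, which we call \emph{blocks}, with units $e_k$. We write $e_ka=\chi_k(a)e_k+\text{nilpotent}$, and define $\sigma_k\in A_k$ by
\[
\theta(\sigma_ka)=\chi_k(a),\qquad\text{so that}\qquad a\sigma_k=\chi_k(a)\sigma_k .
\]
A \emph{section} is an analytic map $q\mapsto x(q)$, from a ball in $\RR^m$ to the invertible elements of the cone $\theta(x^2)=0$, such that $x,\pa_1x,\dots,\pa_mx$ are linearly independent. These vectors then span $x^\perp$. We put
\[
g=\theta\big(dx^2\big),\qquad V_c=\theta\big(cx^{-2}\big),\qquad c\in A .
\]
The metric $g$ is non-degenerate and conformally flat, as on any section of a null cone.

\begin{Lemma}\label{lem:ind}
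The vector $x(q)^4$ does not stay in a fixed $2$-dimensional subspace of $A$, and the map $c\mapsto V_c$ is injective.
\end{Lemma}

\begin{proof}
The $m+1\ge3$ vectors $x^4$, $\pa_j(x^4)$ are independent. If $V_c\equiv0$, then $cx^{-3}$ is orthogonal to $x$ and to each $\pa_jx$. Hence $c\in\CC x^4$ for all $q$, and so $c=0$.
\end{proof}

Fix $u\in A$ with $U=V_u\neq0$. The base Hamiltonians are
\begin{equation}\label{base}
U^{-1}\big(g^{-1}(p,p)+V_v\big),\qquad v\in A,
\end{equation}
where $g$, $U$ and $V_v$ are always assumed to be real.

\subsection{The sections for Darboux--Koenigs systems}

Let $B_j=\CC\oplus\CC^j\oplus\CC\ve$, with $aa'=(a\cdot a')\ve$ and $a\ve=\ve^2=0$ for $a,a'\in\CC^j$. On $B_j$ we take $\theta$ to be the coefficient of $\ve$, so that $\sigma=\ve$. On a block $\CC$ we take $\theta$ to be the identity.

For $A=B_j\oplus\CC^{m-j}$, with $q=(\xi,\zeta)\in\RR^j\times\RR^{m-j}$ and $c=(\omega-\frac12a+\gamma\ve,\,b)$, we have
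\begin{equation}\label{S1}
x=\big(1+\xi-\tfrac12|q|^2\ve,\ \zeta\big),\quad g=|dq|^2,\quad
V_c=\omega\big(4|\xi|^2+|\zeta|^2\big)+a\cdot\xi+\gamma+\sum_i\frac{b_i}{\zeta_i^2}.
\end{equation}
For $A=B_0\oplus B_0$, with $c=(\omega+\gamma\ve,\,\omega'+\gamma'\ve)$, we use two sections:
\begin{gather}
x=\big(1-\tfrac12q_1q_2\ve,\ q_1+\tfrac12q_2\ve\big),\quad g=dq_1dq_2,\quad
V_c=\omega q_1q_2+\gamma-\frac{\omega'q_2}{q_1^3}+\frac{\gamma'}{q_1^2},\label{S2}\\
\begin{gathered}
x=\big(\ee^{-q_1}-\tfrac12\ee^{q_1}\ve,\ \ee^{-q_2}+\tfrac12\ee^{q_2}\ve\big),\quad g=dq_1^2-dq_2^2,\\
V_c=\omega\ee^{4q_1}+\gamma\ee^{2q_1}-\omega'\ee^{4q_2}+\gamma'\ee^{2q_2}.
\end{gathered}\label{S3}
\end{gather}
For $A=\CC^4$ we have
\begin{equation}\label{S4}
\begin{gathered}
x=(\cos q_1,\ \sin q_1,\ \ii\cosh q_2,\ \sinh q_2),\quad g=dq_1^2+dq_2^2,\\
V_c=c_1\sec^2q_1+c_2\csc^2q_1-c_3\sech^2q_2+c_4\csch^2q_2 .
\end{gathered}
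\end{equation}
The choices of $U$ in Table~\ref{tab} give the twelve families of \cite{KKMW,KKW}, up to scaling and the choice of coordinates.

\begin{Remark}[B\^ocher types]
No novelty is claimed for these base systems. The components of $x$ are tetraspherical coordinates, and for $m=2$ the five algebras above correspond to the types $[2,1,1]$, $[3,1]$, $[0]$, $[2,2]$ and $[1,1,1,1]$ of \cite{KMS}. For Frobenius structures in super-integrability see \cite{V}.
\end{Remark}

\subsection{Kaluza--Klein extensions}

Introduce coordinates $t\in\RR^r$, with momenta $\mu$. A \emph{Kaluza--Klein extension} of the family \eqref{base} is a non-degenerate kinetic energy
\begin{equation}\label{ext}
H=U^{-1}\big(g^{-1}(p,p)+V_{v(\mu)}\big)
\end{equation}
in $N=m+r$ degrees of freedom, where $v(\mu)$ is an $A$-valued quadratic form. This is the general metric with $r$ ignorable coordinates whose reductions lie in the family \eqref{base}, any vector potential being removable by a gauge transformation, as in \cite{FH1}. It need not be conformally flat and may have any signature. We exclude the trivial case in which $v(\mu)\in\CC u$ for all $\mu$, since the reduced potential is then constant.

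We write $\nabla$ for the gradient with respect to $\mu$, and put
\[
y=(E,\mu),\qquad c=v(\mu)-Eu .
\]
On the level $H=E$ the orbits are those of $K=\frac12\big(g^{-1}(p,p)+V_c\big)$ on the level $K=0$. We call a block \emph{active} if $\chi_k(c)\not\equiv0$. The element $e_kc$ then has a square root in $A_k$, and we define
\[
I_k(E,\mu)=\theta\big(e_k\sqrt c\,\big).
\]
This is $\sqrt{\chi_k(c)}$ times a rational function of $y$. For a component $b$ in a block $\CC$, and a component $\omega-\frac12a+\gamma\ve$ in a block $B_j$, we find respectively
\begin{equation}\label{Iex}
I=\sqrt b,\qquad I=\frac1{2\sqrt\omega}\Big(\gamma-\frac{a\cdot a}{16\omega}\Big).
\end{equation}
All sums over $k$ run over the active blocks.

\subsection{The orbits}

Represent $p$ by $P\in x^\perp$, with $p_j=\theta(P\pa_jx)$. Then $P$ is unique modulo $x$, and $g^{-1}(p,p)=\theta(P^2)$. Define
\[
s(\tau)=s_0+2s_1\tau+s_2\tau^2,\qquad s_0=x^2,\quad s_1=xP,\quad s_2=P^2+cx^{-2}.
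\]
We have $s_0s_2-s_1^2=c$, and $\theta(s)\equiv0$ when $K=0$.

\begin{Lemma}\label{lem:orb}
The orbit through a point with $K=0$, $V_c\ne0$ is given by
\[
s(\tau)=\kappa(\tau)^2x(q(\tau))^2,\qquad dt=\varpi:=\tfrac12\,\theta\big(s^{-1}\nabla v\big)\,d\tau,
\]
where $\kappa$ is a scalar function with $\kappa(0)=1$.
\end{Lemma}

\begin{proof}
Let $X(\tau)\in A$ solve $\ddot X=cX^{-3}$, with $X(0)=x$ and $\dot X(0)=P$. Since $\dot X^2+cX^{-2}$ is constant, $X^2=s$, so $X=\kappa\,x(q)$ stays on the cone. Now $X$ is a zero energy orbit of the Lagrangian $\frac12\theta(\dot X^2-cX^{-2})$, so it is a geodesic of the Jacobi metric $-\theta(cX^{-2})\theta(dX^2)$. On the cone this metric is the pull-back of $-V_c\,g$. Hence $q(\tau)$ is a geodesic of $-V_c\,g$, that is, an orbit of $K$. Comparing energies shows that the time element of $K$ is $\kappa^{-2}d\tau$. This gives $p_j=\kappa\,\theta(\dot X\pa_jx)$ and the formula for $dt$.
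\end{proof}

We regard $s$ as a binary quadratic form. Adding a multiple of $x$ to $P$, rescaling $(x,P)$ to $(x/\kappa,\kappa P)$ and shifting $\tau$ generate the action of $SL(2)$ on such forms. This action preserves $d\tau/s$ as a $1$-form on $\mathbb P^1$. In particular, $SL(2)$-invariants of $s$, with $E$ replaced by $H$, are first integrals.

By adding a multiple of $x$ to $P$ we may suppose that $s_2$ is invertible. With $\eta=s_1+s_2\tau$, we then have $d\tau/s=d\eta/(\eta^2+c)$. In an inactive block $c$ is nilpotent, so this form has a rational primitive. In an active block it equals
\[
\frac1{2\ii\sqrt c}\,d\log\frac{\eta-\ii\sqrt c}{\eta+\ii\sqrt c},
\]
and for $z\in A_k$ the difference $\log z-\log\chi_k(z)$ is a polynomial in $z/\chi_k(z)$. Therefore
\begin{equation}\label{delta}
\delta:=\int_0^\tau\varpi=\frac1{2\ii}\sum_kL_k\nabla I_k+R,\qquad
L_k=2\ii\sqrt{\chi_k(c)}\int_0^\tau\frac{d\tau}{\chi_k(s)},
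\end{equation}
where $R$ and $\ee^{L_k}$ are \emph{algebraic} functions of $\tau$, $x$, $P$ and $y$. The periods of $\varpi$ are integer combinations of the vectors $\pi\nabla I_k$.

\section{The first integrals of a Kaluza--Klein extension}\label{sec:count}

Let $\Pi(y)\subset\CC^r$ be the span of the vectors $\nabla I_k$, and let $\rho$ be its dimension for generic $y$. Let $\Lambda$ be the rational vector space of \emph{constant} vectors $\lambda\in\CC^r$ for which
\begin{equation}\label{Lam}
\lambda\cdot\nabla v=2\sum_kn_k\sqrt{\chi_k(c)}\,\sigma_k,\qquad n_k\in\QQ,
\end{equation}
identically in $y$. Put $\rho_0=\dim_\QQ\Lambda$.

Equation \eqref{Lam} implies $\lambda\cdot\nabla I_k=n_k$. Since $H$ is non-degenerate, the numbers $n_k$ determine $\lambda$. A basis of $\Lambda$ therefore gives $\rho_0$ independent linear forms on $\Pi$, and $\rho_0\le\rho$.

\begin{Theorem}\label{thm:count}
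The number of functionally independent polynomial first integrals of \eqref{ext} is exactly
\[
2N-1-(\rho-\rho_0).
\]
In particular, \eqref{ext} is maximally super-integrable if and only if $\rho=\rho_0$.
\end{Theorem}

The lower and upper bounds are proved in the next two subsections.

\subsection{Construction of the integrals}

We work in the complexified phase space and finally take real and imaginary parts.

The vectors $s_0,s_1,s_2$ are independent at a generic point. Otherwise, the terms of $s_0\wedge s_1\wedge s_2$ which are quadratic in $\mu$ would give
\[
x^2\wedge xP\wedge\big(v-U^{-1}V_v\,u\big)x^{-2}=0\qquad\text{for all }P\in x^\perp .
\]
As $m\ge2$, this means that $v-U^{-1}V_v\,u\in\CC x^4$. Taking $v=v(\mu)\notin\CC u$ contradicts Lemma~\ref{lem:ind}.

The components of the invariant tensor $s_0\otimes s_2+s_2\otimes s_0-2s_1\otimes s_1$ are quadratic integrals. They determine an independent triple $(s_0,s_1,s_2)$ up to $O(3,\CC)$, and so locally up to $SL(2)$. Together with $H$ and $\mu$ they thus determine the orbit in the variables $(q,p,\mu)$. This gives $2m+r-1$ independent integrals which do not involve $t$.

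Next, choose a linear form $l$ on $A$ such that $l(s)$ generically has no common root with any of the forms $\chi_k(s)$, active or not. Let $Q$ be the product of the corresponding resultants and of the active $\chi_k(c)$. This is a non-zero polynomial integral. Where $Q\ne0$, the roots $\tau_\pm\in\mathbb P^1$ of $l(s)$ are not poles of $\varpi$. The vector
\[
T=2t+\int_0^{\tau_+}\varpi+\int_0^{\tau_-}\varpi
\]
is then holomorphic, is defined modulo periods, and is constant along orbits.

Choose $r-\rho$ independent vectors $\beta(y)$, polynomial in $y$, which annihilate $\Pi$. Choose also a basis of $\Lambda$ with all $n_k\in\ZZ$. For these vectors $\beta$ and $\lambda$, the functions
\[
\beta\cdot(T-2t)\qquad\text{and}\qquad\ee^{2\ii\lambda\cdot(T-2t)}
\]
are single-valued. They are also algebraic, by \eqref{delta} and because \eqref{Lam} gives $2\ii\lambda\cdot\delta=\sum n_kL_k$. Hence they are regular functions of $(x,P,\mu)$ where $Q\ne0$, and multiplication by a power $Q^j$ makes them polynomial in the momenta.

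Thus $Q^j\beta\cdot T$ and $Q^j\ee^{2\ii\lambda\cdot T}$ are polynomial integrals. Their gradients with respect to $t$ are proportional to $\beta$ and $\lambda$, so are independent. In total we have
\[
(2m+r-1)+(r-\rho)+\rho_0=2N-1-(\rho-\rho_0)
\]
independent integrals.

\subsection{There are no further integrals}\label{sec:upper}

The argument uses monodromy, in the spirit of Ziglin \cite{Z}. We continue in $y$ with the end points of an orbit fixed, so the integrals are only needed locally.

The integrals of bounded degree on a connected domain form a finite-dimensional space \cite{T}, on which the commuting operators $\pa/\pa t_i$ act. This space is therefore spanned by functions
\begin{equation}\label{weights}
F=\ee^{2\ii\lambda\cdot t}f(q,t,p,\mu),\qquad f\ \text{polynomial in}\ t,\,p,\,\mu .
\end{equation}
For each \emph{weight} $\lambda$ which occurs, there is such an integral with $f\ne0$ independent of $t$.

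Start from a generic real point of phase space. Let $\mathcal P$ be the connected set of pairs $(q,q')$ with $q$ near the starting position and $q'-q$ in a small truncated open cone about the starting velocity. For $y$ near its starting value, each pair is joined by a unique short geodesic of $-V_c\,g$. The momenta $p$, $p'$ at its ends and the terms of \eqref{delta} are analytic in $(q,q',y)$. For a \emph{fixed} pair, $(p,\tau,\kappa)$ is a non-degenerate solution of the polynomial equations $K=0$, $s(\tau)=\kappa^2x(q')^2$. Hence $p$, $p'$, $R$ and $\ee^{L_k}$ are algebraic functions of $y$.

\begin{Lemma}\label{lem:key}
Let $b(y)\not\equiv0$ be analytic, with values in $A$. The pairs for which $\int_0^\tau\theta(b/s)\,d\tau$ is independent of $y$ form a closed, nowhere dense subset of $\mathcal P$.
\end{Lemma}

\begin{proof}
Otherwise, by analyticity, the integral is independent of $y$ for all pairs. For $q'=q+hw$ it equals $hV_b\sqrt{-g(w,w)/V_c}+O(h^2)$. Therefore
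\begin{equation}\label{root}
V_{b(y)}=\psi(q)\sqrt{E-V_{v(\mu)}/U}
\end{equation}
for some function $\psi$. Fix $\mu$ with $v(\mu)\notin\CC u$, so that $V_{v(\mu)}/U$ is not constant. If $\psi\not\equiv0$, the derivatives of the right side with respect to $E$ span an infinite-dimensional space of functions of $q$. Those of the left side lie in a space of dimension $m+2$. So $\psi\equiv0$, and $b\equiv0$ by Lemma~\ref{lem:ind}.
\end{proof}

Apply the lemma to $b=\sum n_k\sqrt{\chi_k(c)}\,\sigma_k$, for each non-zero integer vector $(n_k)$. By Baire's theorem there is a dense set of \emph{good} pairs, for which no non-trivial integer combination of the $L_k$ is independent of $y$.

Fix a good pair. Let $Y$ be a connected finite cover of a Zariski open subset of $y$-space on which $p$, $p'$, $R$, $\nabla I_k$ and $\ee^{\pm L_k}$ are regular. Loops in $Y$ change the $L_k$ by multiples of $2\pi\ii$. The group of these changes has full rank. If not, some non-trivial integer combination $L$ would be single-valued. The rational function $\ee^L$ would then have a rational $j$th root for every $j$, so would be constant.

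For real $y$ every integral satisfies
\begin{equation}\label{two}
F(q,t-\delta,p,\mu)=F(q',t,p',\mu).
\end{equation}
By \eqref{weights}, this identity continues along all paths in $Y$. Comparing branches, we find an integer $M\geq1$ such that, for all $k$ and $t$,
\begin{equation}\label{per}
F(q,t+M\pi\nabla I_k,p,\mu)=F(q,t,p,\mu).
\end{equation}

\emph{Every weight lies in $\Lambda$.} Take $f$ independent of $t$, and start from a point at which $f\ne0$. By \eqref{per}, $n_k=\lambda\cdot\nabla I_k$ is a rational constant. By \eqref{two}, $\ee^{2\ii\lambda\cdot\delta}$ is algebraic in $y$. It follows from \eqref{delta} that both $\lambda\cdot R$ and $\ee^{2\ii\lambda\cdot R}$ are algebraic, so $\lambda\cdot R$ is independent of $y$. This holds for every good pair. But
\[
\lambda\cdot R=\int_0^\tau\theta(b/s)\,d\tau,\qquad b=\tfrac12\lambda\cdot\nabla v-\sum_kn_k\sqrt{\chi_k(c)}\,\sigma_k,
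\]
so Lemma~\ref{lem:key} gives $b=0$, which is \eqref{Lam}.

Now take any $F$ of the form \eqref{weights}. After replacing $M$ by a multiple, \eqref{per} says that the polynomial $f$ is periodic, so $\nabla I_k\cdot\pa_tf=0$. This holds at a dense set of points, and hence everywhere. Every vector $z\in\Pi$ annihilated by $\Lambda$ therefore satisfies $z\cdot\pa_tF=0$ for all integrals $F$. Together with the Hamiltonian vector field, these give $\rho-\rho_0+1$ independent vectors in the common kernel of the differentials $dF$. This completes the proof of Theorem~\ref{thm:count}.\qed

\begin{Corollary}\label{cor}
If \eqref{ext} is maximally super-integrable, then every $v=v(\mu)$ satisfies
\begin{equation}\label{obs}
\theta\big(e_k\sqrt{v-Eu}\,\big)^2=-E\,\theta\big(e_k\sqrt u\,\big)^2\qquad\text{whenever }\chi_k(u)\ne0 .
\end{equation}
\end{Corollary}

\begin{proof}
The left side of \eqref{Lam} does not contain $E$, so $n_k=0$ for all $\lambda\in\Lambda$. Since $\rho=\rho_0$, no non-zero vector of $\Pi$ is annihilated by $\Lambda$. Thus $\nabla I_k=0$, and the rational function $I_k^2$ equals its value at $\mu=0$.
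\end{proof}

\begin{Remark}[two known examples]
In \cite{FH2}, four independent integrals were found for the 3-dimensional system with $U=\alpha|q|^2+\beta$ and $V=\mu^2$. In \cite{FG}, six were found for a 4-dimensional lift of $D_1$, which after scaling has $U=q_1$ and $V=b\mu_1^2q_2^{-2}+\mu_1\mu_2q_1$. For $\alpha,b\ne0$, both have $\rho=1$ and $\rho_0=0$. Neither has another independent integral of any degree.
\end{Remark}

\subsection{Reduction at a single value of the momentum}

One might try to avoid \eqref{obs} with a metric whose reduction belongs to the family \eqref{base} only for special momenta, and which has other potentials, or vector potentials, elsewhere. This is not possible either.

\begin{Proposition}\label{prop:single}
Let an analytic, maximally super-integrable kinetic energy have $r$ ignorable coordinates. Suppose that for one value $\mu^0$ of their momenta it reduces, up to a gauge transformation, to \eqref{base} with $v\notin\CC u$. Then $v$ satisfies \eqref{obs}.
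\end{Proposition}

We use Ax's theorem \cite{Ax}: if analytic functions $f_1,\dots,f_n$ of one variable ($n\ge1$) are linearly independent over $\QQ$ modulo constants, then $\CC(f_1,\dots,f_n,\ee^{f_1},\dots,\ee^{f_n})$ has transcendence degree at least $n+1$ over $\CC$.

\begin{proof}
Write $H=U^{-1}\big(g^{-1}(p-\mathcal A\mu,p-\mathcal A\mu)+V(q,\mu)\big)$, with $\mathcal A\mu^0=0$ and $V(q,\mu^0)=V_v$. Choose $2N-1$ independent integrals of the form \eqref{weights}, and let $\Xi$ be the group generated by their weights.

Join the pairs of $\mathcal P$ by short orbits, with $\mu$ near $\mu^0$, and let $\delta$ be the increment of $t$. Then $Z=(p,p',\delta)$ solves \eqref{two} together with $H=E$. Where the integrals are independent, the Jacobian of this system with respect to $Z$ is injective. Indeed, a vector in its kernel is a variation of the orbit with the same $y$ and the same end points, and a short orbit has no conjugate points. We may therefore fix $t$, a line $\mu=\mu^0+h\mu^1$ and an open set of pairs for which a square subsystem has Jacobian determinant $\mathcal D(E,h)\not\equiv0$.

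At $h=0$ the formula \eqref{delta}, applied to $v(\mu)=\mu^2v$ at $\mu=1$, gives
\begin{equation}\label{J}
\mu^0\cdot\delta=\frac1{2\ii}\sum_kJ_kL_k+R,\qquad J_k=\theta\big(e_kv/\sqrt{v-Eu}\,\big).
\end{equation}
Consider relations at $h=0$ of the form
\begin{equation}\label{rel}
\frac{d}{dE}\Big(\sum_kn_kL_k-2\ii\lambda\cdot\delta\Big)=0,\qquad n_k\in\ZZ,\quad\lambda\in\Xi .
\end{equation}
By Baire's theorem we can fix a pair in our open set which satisfies only those relations which hold for all pairs. In such a relation let $q'\to q$. To first order the contribution of $\mathcal A$ to $\delta$ does not contain $E$, so we obtain \eqref{root} with left side $\frac12\lambda\cdot\nabla V(q,\mu^0)-\sum n_k\sqrt{\chi_k(c)}\,V_{\sigma_k}$. As in Lemma~\ref{lem:key}, this must vanish. Hence $n_k=0$ whenever $\chi_k(u)\ne0$.

Let $\Xi_0$ consist of those $\lambda\in\Xi$ for which $\lambda\cdot\delta$ is constant at $h=0$. The quotient $\Xi/\Xi_0$ is torsion free, so $\Xi_0$ has a complement, with basis $\lambda_1,\dots,\lambda_n$. Put $z_i=\ee^{2\ii\lambda_i\cdot\delta}$. We claim that at $h=0$ the field $\CC(E,Z,z_1,\dots,z_n)$ has transcendence degree at most $n+1$.

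Near a generic $E$ we have $\mathcal D=h^j\times\text{unit}$. In the square subsystem, replace each factor $\ee^{2\ii\lambda\cdot\delta}$ with $\lambda\in\Xi_0$ by its Taylor polynomial of degree $2j+2$ about the constant value of $\lambda\cdot\delta$ at $h=0$. Then $Z$ solves the new system up to $O(h^{2j+3})$. Substitute $\tilde Z=Z+h^{j+1}W$, multiply by the adjugate of the Jacobian matrix and divide by $h^{2j+1}$. The implicit function theorem gives an exact analytic solution $\tilde Z$, with Jacobian determinant $\mathcal D+O(h^{j+1})\not\equiv0$. The new equations are polynomial in $E$, $h$, $\tilde Z$ and the corresponding $\tilde z_i^{\pm1}$, so these functions generate an integral domain of transcendence degree at most $n+2$. Setting $h=0$ annihilates a non-zero element of this domain and so lowers the degree. This proves the claim.

Let $\mathbb F$ be the algebraic closure of the field in the claim. Choose a maximal set of the $L_k$ which is independent over $\QQ$ modulo constants and the functions $2\ii\lambda_i\cdot\delta$. Since each $\ee^{L_k}$ is algebraic in $E$, Ax's theorem shows that the chosen $L_k$ are algebraically independent over $\mathbb F$. The others are rational combinations of them, modulo $\mathbb F$. If $\chi_k(u)\ne0$, then $L_k$ occurs in no relation \eqref{rel}, so it is chosen and appears in none of these combinations. Now \eqref{J} gives $J_k\equiv0$. By homogeneity, $\theta(e_k\sqrt{\kappa v-Eu}\,)$ is then independent of $\kappa$, which gives \eqref{obs}.
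\end{proof}

\section{Conformally flat systems}\label{sec:flat}

\subsection{Systems with $v(\mu)=\mu^2$}

Let $A'\neq0$ be a sum of blocks on which $\chi_k(u)=0$. Let $\mu$ range over a real form of the vector space $A'$ on which $V_{\mu^2}$ is real. The substitution in the following proof reverses the reduction by maximal abelian subalgebras used in \cite{ORW}.

\begin{Theorem}\label{thm:square}
The extension with $v(\mu)=\mu^2$, if non-trivial, is conformally flat and maximally super-integrable.
\end{Theorem}

\begin{proof}
Pair $\mu$ with $t\in A'$ by $\theta(\mu t)$. The metric is then $U\big(g+\theta(x^2dt^2)\big)$. With $X=x\cos t\in A$ and $X'=x\sin t\in A'$ we have
\[
\theta\big(X^2+X'^2\big)=0,\qquad\theta\big(dX^2+dX'^2\big)=g+\theta\big(x^2dt^2\big).
\]
The metric is thus conformal to that of a section of the null cone in the flat space $A\oplus A'$, of dimension $N+2$. So it is conformally flat.

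For each block of $A'$ we have $\chi_k(c)=\chi_k(\mu)^2$ and $\sigma_k\cdot\nabla v=2\chi_k(\mu)\sigma_k$, so $\sigma_k\in\Lambda$. For the other blocks $\nabla I_k=0$. Hence $\rho_0\geq\rho$, and Theorem~\ref{thm:count} applies.
\end{proof}

\subsection{Lorentzian systems with quadratic integrals}

For the section \eqref{S1} we can give integrals of degree at most 2. Assign to each index $j=1,\dots,m$ one of three types, with
\[
\text{(a)}\ \ W_j=(2\mu_0q_j+\mu_j)^2,\qquad
\text{(b)}\ \ W_j=\mu_0^2q_j^2+\frac{\mu_j^2}{q_j^2},\qquad
\text{(c)}\ \ W_j=\mu_0^2q_j^2 .
\]
The new canonical pairs are $(t_0,\mu_0)$, $(t_*,\mu_*)$ and, for types (a) and (b), $(t_j,\mu_j)$. Put
\begin{equation}\label{Lor}
H=\frac1U\Big(2\mu_0\mu_*+\sum_{j=1}^m\big(p_j^2+W_j\big)\Big),\qquad
U=\gamma+\sum_{\rm(a)}\alpha_jq_j+\sum_{\rm(c)}\frac{\beta_j}{q_j^2}.
\end{equation}

\begin{Theorem}\label{thm:Lor}
Where $U>0$, the metric \eqref{Lor} is Lorentzian and conformally flat. It has $2N-1$ independent integrals of degree at most $2$.
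\end{Theorem}

\begin{proof}
The signature can be read off from \eqref{Lor}. The metric has the form $v=\mu^2$, where $\mu$ has component $\mu_0-(\mu_j)_{\rm(a)}+\mu_*\ve$ in the first block and $\mu_j$ in the blocks of type (b). So it is conformally flat.

We use the flow of $K$, for which $\dot t_*=\mu_0$. For type (a), with $\pi_j=2\mu_0q_j+\mu_j$, we have
\[
\dot\pi_j=2\mu_0p_j,\qquad\dot p_j=-2\mu_0\pi_j+\tfrac12\alpha_jE,\qquad\dot t_j=\pi_j .
\]
This gives four real integrals, from
\[
\mu_j,\qquad2\mu_0(p_j+2\mu_0t_j)-\alpha_jt_*H,\qquad
\ee^{-2\ii t_*}\big(4\mu_0(p_j+\ii\pi_j)-\ii\alpha_jH\big).
\]
For type (b), $(q_j,t_j)$ are polar coordinates for an isotropic oscillator. Its Cartesian coordinates $X_1$, $X_2$ give four real integrals, from $\ee^{-\ii t_*}(p_{X_i}+\ii\mu_0X_i)$. For type (c), we have $\dot p_j=-\mu_0^2q_j-\beta_jEq_j^{-3}$. This gives two real integrals, from
\[
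\ee^{-2\ii t_*}\big((p_j+\ii\mu_0q_j)^2-\beta_jq_j^{-2}H\big).
\]
The last integral comes from a scaling, a device also used in \cite{FG}. The function
\[
D=2\mu_0t_0+\sum_jq_jp_j+\sum_{\rm(a)}\mu_jt_j
\qquad\text{satisfies}\qquad
\dot D=E\Big(\gamma+\tfrac32\sum_{\rm(a)}\alpha_jq_j\Big)
\]
on $K=0$. It follows that
\[
S=4\mu_0D-4\gamma t_*H-3\sum_{\rm(a)}\big(\alpha_jt_jH-2\mu_j(p_j+2\mu_0t_j)\big)
\]
is an integral.

Where $\mu_0\ne0$, use $H$ as a coordinate in place of $\mu_*$. For fixed $H$, $\mu_0$ and $t_*$, the integrals belonging to an index $j$ are independent functions of the variables with that index. There are $2(N-2)$ of them. We add $H$, $\mu_0$ and $S$, of which only $S$ contains $t_0$. This gives $2N-1$ independent integrals.
\end{proof}

\section{Reductions to Darboux--Koenigs systems}\label{sec:DK}

We now take $m=2$. An extension \emph{recovers $n$ parameters} if the functions $V_{v(\mu)}$ span a space of dimension $n$ modulo $U$. In all the examples below they fill an open subset of this space.

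\begin{table}[ht]\centering\small
\caption{The functions $V$ which can be recovered, modulo $U$, and the largest number of parameters in any signature ($n$) and in Riemannian signature ($n_+$). Here $\alpha\beta\ne0$. A dash means that the base is Lorentzian.}\label{tab}
\vspace{2mm}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|l|l|l|l|c|c|}\hline
Family&Section&$U$&Span of $V$&$n$&$n_+$\\\hline\hline
$D_1$, 1&\eqref{S1}, $j=1$&$q_1$&$4q_1^2+q_2^2,\ 1,\ q_2^{-2}$&3&2\\
$D_1$, 2&\eqref{S1}, $j=2$&$q_1$&$|q|^2,\ 1,\ q_2$&3&2\\\hline
$D_2$, A&\eqref{S1}, $j=1$&$1+q_2^{-2}$&$4q_1^2+q_2^2,\ 1,\ q_1$&3&2\\
$D_2$, B&\eqref{S1}, $j=0$&$1+q_2^{-2}$&$|q|^2,\ 1,\ q_1^{-2}$&3&2\\
$D_2$, C&\eqref{S1}, $j=0$&$|q|^2+q_1^{-2}+q_2^{-2}$&$|q|^2$&1&1\\\hline
$D_3$, A&\eqref{S1}, $j=2$&$4+|q|^2$&$0$&0&0\\
$D_3$, B&\eqref{S1}, $j=0$&$4+|q|^2$&$q_1^{-2},\ q_2^{-2}$&2&2\\
$D_3$, C&\eqref{S2}&$2+q_1q_2$&$q_1^{-2},\ q_2q_1^{-3}$&2&--\\
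$D_3$, D&\eqref{S3}&$\ee^{4q_1}+2\ee^{2q_1}-\ee^{4q_2}+2\ee^{2q_2}$&$0$&0&--\\\hline
$D_4$, A&\eqref{S1}, $j=0$&$\alpha q_1^{-2}+\beta q_2^{-2}$&$|q|^2,\ 1$&2&1\\
$D_4$, B&\eqref{S4}&$\alpha\sec^2q_1+\beta\csc^2q_1$&$\sech^2q_2,\ \csch^2q_2$&2&2\\
$D_4$, C&\eqref{S4}&$\alpha\csc^22q_1+\beta\csch^22q_2$&$0$&0&0\\\hline
\end{tabular}
\end{table}

\begin{Theorem}\label{thm:DK}
Consider the maximally super-integrable extensions of a family in Table~\ref{tab}, of any dimension and with integrals of any degree.
\begin{enumerate}\itemsep=0pt
\item[(i)] Every $V_{v(\mu)}$ lies in the listed span. So does any non-constant potential obtained at a single momentum as in Proposition~\ref{prop:single}.
\item[(ii)] When $n>0$, a conformally flat extension recovers all $n$ parameters.
\item[(iii)] A Riemannian extension recovers at most $n_+$ parameters, and this bound is sharp.
\end{enumerate}
In particular, the full potential is recovered precisely for Cases $1$ and $2$ on $D_1$ and Cases {\rm A} and {\rm B} on $D_2$, and never from a Riemannian extension.
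\end{Theorem}

\subsection{The restrictions on the potential}

We apply \eqref{obs}, using \eqref{Iex}. In a block $\CC$ where $u\ne0$, it says that the component of $v$ vanishes. In a block $B_j$ with $\chi(u)\neq0$, the component of $u$ is $\omega_0+\gamma_0\ve$ in every row of the table. Writing that of $v$ as $\omega-\frac12a+\gamma\ve$, we obtain
\[
\frac1{\omega-E\omega_0}\Big(\gamma-E\gamma_0-\frac{a\cdot a}{16(\omega-E\omega_0)}\Big)^2=-\frac{E\gamma_0^2}{\omega_0}.
\]
The triple pole gives $a\cdot a=0$, so $a=0$, since $a$ is real. What remains is $\omega_0(\gamma-E\gamma_0)^2=-E\gamma_0^2(\omega-E\omega_0)$, which gives $\gamma=0$ and $\gamma_0\omega=0$. Only for $D_2$, C is $\gamma_0=0$, and then $\omega$ is free. In all other cases $v$ vanishes on each block with $\chi_k(u)\neq0$. This proves (i).

\subsection{The conformally flat extensions}

Except for $D_2$, C, part (ii) follows from Theorem~\ref{thm:square}, with $A'$ the sum of all blocks on which $\chi_k(u)=0$. For $D_2$, C take $V=\mu^2|q|^2$. Then $\rho=0$, and the metric is conformal to the flat metric $|q|^2|dq|^2+dt^2$. This is one of the 3-dimensional systems of \cite{FH1}, in parabolic coordinates.

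The four full potentials come from cases of \eqref{Lor}, so these metrics have complete sets of linear and quadratic integrals. Explicitly, $H=U^{-1}(p_1^2+p_2^2+V)$, with
\begin{align*}
D_1,\ 1:&\quad V=2\mu_0\mu_*+(2\mu_0q_1+\mu_1)^2+\mu_0^2q_2^2+\mu_2^2q_2^{-2},&&N=6,\\
D_1,\ 2:&\quad V=2\mu_0\mu_*+(2\mu_0q_1+\mu_1)^2+(2\mu_0q_2+\mu_2)^2,&&N=6,\\
D_2,\ {\rm A}:&\quad V=2\mu_0\mu_*+(2\mu_0q_1+\mu_1)^2+\mu_0^2q_2^2,&&N=5,\\
D_2,\ {\rm B}:&\quad V=2\mu_0\mu_*+\mu_0^2\big(q_1^2+q_2^2\big)+\mu_1^2q_1^{-2},&&N=5.
\end{align*}
An open set of three parameters needs three momenta, so $N=5$ is the least possible dimension. It is also attained for $D_1$ if conformal flatness is not required, since deleting the pair $(t_1,\mu_1)$ leaves $\rho=\rho_0$.

\subsection{Riemannian extensions}

The bound in (iii) improves on (i) only for the first four rows and for $D_4$, A. In these cases $A=B_j\oplus\CC^{2-j}$. We give $B_j$ the index $0$, so that $\chi_0(u)=0$. Suppose that $V$ is definite, that $\rho=\rho_0$ and that $\omega(\mu)=\chi_0(v(\mu))\not\equiv0$.

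For $k\ne0$ the vector $\nabla I_k$ is constant. Indeed, either it vanishes, or $n_k\ne0$ for some $\lambda\in\Lambda$, and then \eqref{Lam} shows that $I_k=\sqrt{\chi_k(c)}$ is linear in $\mu$.

Suppose that some $\lambda\in\Lambda$ has $n_0\ne0$ and all other $n_k=0$, so that $\lambda\cdot\nabla v=2n_0\sqrt\omega\,\ve$. Then $\lambda\cdot\nabla\omega=0$, and a second differentiation gives $v(\lambda)=0$. The linear form $\sqrt\omega$ has a real square, so it is real or purely imaginary. By non-degeneracy, so is $\lambda$. This contradicts the definiteness of $V$.

Hence there are rational numbers $r_k$ with $n_0=\sum_{k\ne0}r_kn_k$ on $\Lambda$. The vector $\nabla I_0-\sum r_k\nabla I_k$ is annihilated by $\Lambda$, so it vanishes, and $\nabla I_0$ is constant.

For the first four rows, \eqref{Iex} shows that $I_0$ is a non-constant polynomial in $E$. Its leading coefficient is a non-zero multiple of $\omega^{-3/2}$ or $\omega^{-1/2}$, so $\nabla I_0$ depends on $E$. This contradiction shows that $\omega\equiv0$, which leaves two parameters. For $D_4$, A, part (i) gives $\nabla I_k=0$ for $k\ne0$, so $\nabla I_0=0$. Since $I_0=\gamma/(2\sqrt\omega)$ is homogeneous of degree 1 in $\mu$, we have $\gamma\equiv0$. Thus at most one of $\omega$ and $\gamma$ occurs.

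To attain the bounds, take $V=\mu_1^2V_1+\mu_2^2V_2$ in the rows with $n_+=2$, where $V_1$, $V_2$ are the last two functions listed, on a domain where they are positive. In the rows with $n_+=1$, take $\mu^2$ times the last function. In each case the only non-zero vectors $\nabla I_k$ belong to blocks $\CC$ with $c_k=\pm\mu_i^2$. Each of these contributes an element of $\Lambda$, so $\rho=\rho_0$. For $D_3$, B this is the known 4-dimensional Darboux metric of type III (see \cite{BEHR}). This completes the proof of Theorem~\ref{thm:DK}.\qed

\begin{Remark}[the remaining B\^ocher type]
The type $[4]$ of \cite{KMS} gives a further family on the Lorentzian form of $D_1$. Here $A=\CC[\ve]/(\ve^4)$, $\theta$ is the coefficient of $\ve^3$, $x=1+q_1\ve+q_2\ve^2-q_1q_2\ve^3$ and $u=1+\kappa\ve^2$. For $c=\sum c_i\ve^i$,
\[
I=\tfrac12c_3c_0^{-1/2}-\tfrac14c_1c_2c_0^{-3/2}+\tfrac1{16}c_1^3c_0^{-5/2}.
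\]
Condition \eqref{obs} gives $I=0$, and so $c_1=c_3=0$. At most one parameter can be recovered.
\end{Remark}

\section{Conclusions}

The number of integrals of a Kaluza--Klein extension of \eqref{base} is fixed by two ranks, $\rho$ and $\rho_0$, which are found by linear algebra from the quadratic form $v(\mu)$. For the Darboux--Koenigs systems this settles the question of Fordy and Huang. Four of the twelve potentials are recovered in full, from conformally flat Lorentzian metrics with quadratic integrals. For the other eight, which include all those on $D_3$ and $D_4$, no increase in the dimension or in the degree of the integrals gives the full potential. The two parameters which they expected from 4 dimensions are the most that a Riemannian extension can give.

We have only considered reductions by \emph{commuting} isometries. Also, the bound $n_+$ is proved for extensions all of whose reductions lie in the given family, whereas the bound $n$ holds at each separate momentum. It would be interesting to remove these two restrictions, and to find the quantum analogue of Theorem~\ref{thm:count}.

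\end{document}
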